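# Poisson representations of general measure-valued branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson representation of a measure-valued process $Z$ is a system of independently evolving particles, each with a location and a level, that is conditionally Poisson with mean measure $Z_t\times\Lambda$ given the history of $Z$, where $\Lambda$ is Lebesgue measure. We prove that a Markov process of finite measures with càdlàg total mass has such a representation if and only if it has the branching property. No generator, branching mechanism or moment condition is assumed. The representation contains nested finite branching Markov processes that converge almost surely to $Z$. An example shows that, in this generality, particles must be allowed to die at finite levels. For superprocesses with non-local, catalytic or infinite-mean branching, we give a second, explicit construction, in which a particle dies only when its level reaches infinity.

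## 1. Introduction

Particle representations keep individuals visible in population models of infinite density. The lookdown constructions of Donnelly and Kurtz [2, 3] do this with exchangeable sequences. Kurtz [15] used Poisson levels to accommodate location-dependent rates, and Kurtz and Rodrigues [16] let the levels move. In their construction the particles evolve independently, the configuration is conditionally Poisson at each time, and the particles below a fixed level form an ordinary branching Markov process.

The construction in [16] starts from a generator. The superprocesses it covers have branching that is local, has finite mean, and occurs at a rate given by a function of the location. Later work has extended the method to many interacting populations, including models with dispersal of offspring [8, 9, 14], again by specifying a generator for each model. The known class of measure-valued branching processes is much larger than the one treated in [16]; see [6, 7, 17].

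We determine here which processes have a Poisson representation. Theorem 3.2 shows that, among processes with càdlàg total mass, they are exactly the branching processes. The construction uses only the law of the process. One feature of [16] is lost, since particles can die at finite levels, and Proposition 2.2 shows that this is unavoidable in general. Theorem 4.2 retains that feature, and the explicit dynamics, for the non-local superprocesses of [17], for catalytic superprocesses as in [6], and for a class of mechanisms with infinite mean.

Several ingredients come from earlier work. Sampling a continuous population by Poisson marks, and the nested trees that result, appear in Duquesne and Le Gall [4] and Duquesne and Winkel [5]. The embedded branching processes are skeletons in the sense of Evans and O'Connell [10]; see [19] for non-local branching and [11] for a treatment by Poisson intertwining in the scalar case. The relocation of a parent in Section 4 resembles the non-local spine of [20]. The expression $u+\int_u^\infty(1-g)$, which drives both proofs, occurs in the generator calculation of [16, Section 4.4].

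Section 2 contains the definitions and two examples. Section 3 proves the general theorem, and Section 4 gives the explicit construction. Three lemmas are collected in the Appendix.

## 2. Simple examples

### 2.1. Level systems

Let $E$ be a standard Borel space, $M$ the space of finite measures on $E$, and $B^+$ the set of bounded nonnegative measurable functions on $E$. Write $|\mu|=\mu(E)$ and $\mu(f)=\int f\,d\mu$. A Markov transition function $Q_t$ on $M$ is *branching* if there are operators $V_t$ such that

$$\int e^{-\nu(f)}Q_t(\mu,d\nu)=e^{-\mu(V_tf)},\qquad \mu\in M,\ f\in B^+. \tag{2.1}$$

A nonnegative function that is integrable against every $\mu\in M$ is bounded, so $V_tf\in B^+$.

Let $S=E\times(0,\infty)$. For a counting measure $\xi=\sum_i\delta_{(x_i,u_i)}$ and a measurable $g:S\to[0,1]$, set

$$\xi[g]=\prod_i g(x_i,u_i),\qquad h_g(x)=\int_0^\infty(1-g(x,u))\,du .$$

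Let $\alpha(\mu,\cdot)$ be the law of a Poisson random measure with mean $\mu\times\Lambda$. Under this law $\xi[g]$ has mean $e^{-\mu(h_g)}$.

Fix a compact metric topology generating the Borel sets of $E$. Let $\gamma(\xi)$ be the weak limit of $n^{-1}\xi(\cdot\times(0,n])$ if it exists, and zero otherwise. Then $\gamma=\mu$ almost surely under $\alpha(\mu,\cdot)$.

A *level system* is a time-homogeneous Markov system of countably many particles in $S$ in which different particles have independent families of descendants. Thus

$$E\big[\xi_{s+t}[g]\mid\mathcal F^\xi_s\big]=\xi_s[G_tg],\qquad G_tg(x,u)=E_{(x,u)}\,\xi_t[g].$$

**Definition 2.1.** A level system is a *Poisson representation* of $Q$ if, whenever $\xi_0$ has law $\alpha(\mu,\cdot)$ with $\mu\in M$, the process $Z_t=\gamma(\xi_t)$ is Markov with transition function $Q$ and

$$P\{\xi_t\in\cdot\mid\mathcal F^Z_t\}=\alpha(Z_t,\cdot),\qquad t\ge0 .$$

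A *barrier* is a family $B_t\in B^+$, $t\ge0$, with the following property. For $s<t$, a particle in $\{u\ge B_s(x)\}$ at time $s$ almost surely has no descendants in $\{u<B_t(x)\}$ at time $t$. We write $N^B_t$ for the counting measure of the locations of the particles below $B_t$. The constant $r$ of [16] is a barrier.

By Lemma A.1, a level system represents a branching $Q$ as soon as

$$h_{G_tg}=V_th_g\qquad\text{whenever $h_g$ is bounded.} \tag{2.2}$$

### 2.2. A constant population

Let $Z_t\equiv\mu$. Scatter marks $(x,s,m)$ on $E\times(0,\infty)^2$ with intensity $\mu(dx)\,ds\,dm$. Regard each mark as a particle that dies at time $s$ and has *index* $w=s+m-t$ at time $t<s$.

The initial indices have intensity $w\,dw$. A particle of index $w$ survives for time $t$ with probability $(w-t)^+/w$, and its index is then $w-t$. This transition preserves $w\,dw$, so the levels $u=w^2/2$ give a Poisson representation.

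The idea of Section 3 is to mark a general population in the same way and to index an individual by the smallest mark among its descendants. The proof will not require a genealogy.

### 2.3. Death at a fixed time

Let $E=[0,1)$, and let $V_tf(x)=f(x+t)$ for $x+t<1$ and $V_tf(x)=0$ otherwise. This process is branching and has càdlàg total mass. Started from $\delta_0$, it equals $\delta_t$ for $t<1$ and vanishes for $t\ge1$.

**Proposition 2.2.** *For this process there is no countable family of particles, with lifetimes $[\tau_i,\zeta_i)$ and levels $U_i(t)$, such that*

1. *the configuration at each time $t$ has law $\alpha(Z_t,\cdot)$;*
2. *$U_i(t)\to\infty$ as $t\uparrow\zeta_i$ whenever $\zeta_i<\infty$;*
3. *only finitely many particles visit the levels $(0,1]$ during $[0,1]$.*

*Proof.* No particle is alive at time $1$, so every particle born earlier has $\zeta_i\le1$. By 2 and 3, almost surely there is an interval $(1-\varepsilon,1)$ during which no level is at most $1$. Hence $P\{\xi_t(E\times(0,1])=0\}\to1$ as $t\uparrow1$. By 1, this probability equals $e^{-1}$ for all $t<1$. ∎

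## 3. Representations of measure-valued branching processes

### 3.1. The representation theorem

**Condition 3.1.** For each $\mu\in M$ there is a Markov process $Z$ with transition function $Q$ and $Z_0=\mu$ such that $t\mapsto|Z_t|$ is càdlàg.

We realize $Z$ on the space of paths with càdlàg total mass, with shifts $\theta_t$ and laws $P_\mu$. We write $E_x$ for expectation under $P_{\delta_x}$.

**Theorem 3.2.** *Assume Condition 3.1. Then $Q$ has a Poisson representation if and only if it is branching. In that case the representation can be chosen to have barriers $B^1\le B^2\le\cdots$, with $B^n_t(x)\uparrow\infty$, such that the following hold.*

(a) *Each $N^{B^n}$ is a finite branching Markov process, possibly time-inhomogeneous. Given its history up to time $t$, the levels of its particles are independent, and the level of a particle at $x$ is uniform on $(0,B^n_t(x))$.*

(b) *For each $t\ge0$ and $f\in B^+$, $\;N^{B^n}_t(f/B^n_t)\to Z_t(f)$ almost surely.*

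(c) *If*

$$P_\mu\Big\{\int_0^\infty|Z_s|\,ds<\infty\Big\}>0\qquad\text{for every }\mu\in M, \tag{3.1}$$

*then the barriers can be chosen independent of $t$, and the processes in* (a) *are time-homogeneous.*

Necessity is immediate. For any Poisson representation,

$$E\,e^{-Z_t(h_g)}=E\,\xi_t[g]=E\,\xi_0[G_tg]=e^{-\mu(h_{G_tg})},$$

and every $f\in B^+$ is of the form $h_g$. For the rest of this section, $Q$ is branching.

### 3.2. Occupation measures

For $t>0$, let $E_t$ be the disjoint union of $E$ and $[0,t]$. Define a finite random measure on $E_t$ by

$$\Xi_t(F)=\int_E F\,dZ_t+\int_0^tF(s)|Z_s|\,ds .$$

For bounded measurable $F\ge0$ and measurable $F':E_t\to[0,\infty]$, put

$$W_tF(x)=-\log E_xe^{-\Xi_t(F)},\qquad D_t(F;F')(x)=\frac{E_x\big[\Xi_t(F')e^{-\Xi_t(F)}\big]}{E_xe^{-\Xi_t(F)}} .$$

We use the convention $0\cdot\infty=0$. By Lemma A.2, $W_tF$ is bounded and

$$E_\mu e^{-\Xi_t(F)}=e^{-\mu(W_tF)},\qquad E_\mu\big[\Xi_t(F')e^{-\Xi_t(F)}\big]=\mu\big(D_t(F;F')\big)\,e^{-\mu(W_tF)} . \tag{3.2}$$

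In particular, $\Xi_t$ is infinitely divisible under $P_{\delta_x}$. The Lévy–Khintchine theorem for finite random measures [13, 17] gives a finite measure $\lambda$ on $E_t$ and a measure $L$ on the finite measures on $E_t$, both depending on $(t,x)$, such that $\int(1\wedge|\nu|)L(d\nu)<\infty$ and

$$\begin{aligned}W_tF(x)&=\lambda(F)+\int\big(1-e^{-\nu(F)}\big)L(d\nu),\\ D_t(F;F')(x)&=\lambda(F')+\int\nu(F')e^{-\nu(F)}L(d\nu).\end{aligned} \tag{3.3}$$

The second formula follows from the first by differentiating in a bounded direction $F'$ and then using monotone convergence.

### 3.3. Indices and levels

Indices will move according to a semiflow $\sigma_s$ on $[0,\infty)$. In general we take

$$\sigma_s(w)=(w-s)^+,\qquad\sigma'_s(w)=\mathbf 1_{\{s<w\}}. \tag{3.4}$$

When (3.1) holds, we take instead

$$\begin{aligned}&\sigma_s(w)=\big(1-(1-w)e^s\big)^+,&&\sigma'_s(w)=e^s\mathbf 1_{\{\sigma_s(w)>0\}},&&w<1,\\ &\sigma_s(w)=w,&&\sigma'_s(w)=1,&&w\ge1.\end{aligned} \tag{3.5}$$

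In both cases $\sigma_s(w)\to\infty$ as $w\to\infty$, and $\sigma'_s(w)=0$ exactly when $\sigma_s(w)=0$. Moreover,

$$\sigma_s(w)=\int_0^w\sigma'_s(v)\,dv,\qquad\sigma_{t+s}=\sigma_s\circ\sigma_t,\qquad\sigma'_{t+s}(w)=\sigma'_t(w)\,\sigma'_s(\sigma_t(w)). \tag{3.6}$$

Define

$$A_w=\int_0^\infty\sigma_s(w)|Z_s|\,ds,\qquad A'_w=\int_0^\infty\sigma'_s(w)|Z_s|\,ds,$$

$$R_w(x)=-\log E_xe^{-A_w},\qquad R'_w(x)=e^{R_w(x)}E_x\big[A'_we^{-A_w}\big].$$

We claim that $R_w$ is bounded and that

$$E_\mu e^{-A_w}=e^{-\mu(R_w)},\qquad E_\mu\big[A'_we^{-A_w}\big]=\mu(R'_w)e^{-\mu(R_w)}. \tag{3.7}$$

For (3.4), and for (3.5) with $w<1$, the weights are bounded and have bounded support in $s$, so (3.2) applies. For (3.5) with $w\ge1$, the first identity follows by monotone convergence, and (3.1) gives $\mu(R_w)<\infty$ for every $\mu$. The second then follows from Lemma A.2(b), because $A_w+\varepsilon A'_w=A_{w+\varepsilon}$.

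Since $A_w=\int_0^wA'_v\,dv$, we have $1-e^{-A_w}=\int_0^wA'_ve^{-A_v}\,dv$. This remains true when $A_1=\infty$ in case (3.5), since $A_w$ is then finite for $w<1$ and increases to infinity as $w\uparrow1$. Taking expectations gives

$$R_w(x)=\int_0^wR'_v(x)\,dv .$$

Under $P_{\delta_x}$ the total mass is positive near time zero. Hence $R'_w(x)>0$ for $w>0$, and $R_w(x)\to\infty$ as $w\to\infty$. Therefore

$$(x,w)\longmapsto(x,u)=(x,R_w(x)) \tag{3.8}$$

is a Borel isomorphism of $S$ carrying $\mu(dx)R'_w(x)\,dw$ to $\mu\times\Lambda$. We construct the particles in terms of the *index* $w$ and obtain their levels from (3.8).

### 3.4. The descendants of a particle

Let $\mathcal G$ be the set of measurable $g:S\to[0,1]$ for which there is a $w_0$ with $g(x,w)=1$ for all $x$ and all $w\ge w_0$. For $g\in\mathcal G$ and $w\ge0$, set

$$f^g_w(x)=R_w(x)+\int_w^\infty(1-g(x,v))R'_v(x)\,dv .$$

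This function is bounded in $x$, and $f^g_0$ is $h_g$ written in index coordinates. Define functions on $E_t$ by

$$\begin{aligned}F^g_w(y)&=f^g_{\sigma_t(w)}(y),&\dot F^g_w(y)&=\sigma'_t(w)\,g(y,\sigma_t(w))\,R'_{\sigma_t(w)}(y),&&y\in E,\\ F^g_w(s)&=\sigma_s(w),&\dot F^g_w(s)&=\sigma'_s(w),&&s\in[0,t].\end{aligned}$$

Here $\dot F^g_w=0$ on $E$ if $\sigma_t(w)=0$. We write $F^{t,g}_w$ when the horizon must be shown. Pointwise on $E_t$,

$$F^g_w-F^g_{w'}=\int_{w'}^w\dot F^g_v\,dv,\qquad 0\le w'\le w. \tag{3.9}$$

The Markov property at time $t$, together with (3.6) and (3.7), gives

$$R_w=W_tF^1_w,\qquad R'_w=D_t(F^1_w;\dot F^1_w). \tag{3.10}$$

We can now specify the descendants at time $t>0$ of a particle $(x,w)$. If $R'_w(x)=\infty$, there are none. For each $x$ this concerns only a Lebesgue-null set of $w$. Otherwise, choose a pair $(y,\nu)$ with law

$$\frac{\dot F^1_w(y)}{R'_w(x)}\Big(\lambda(dy)\,\delta_0(d\nu)+\nu(dy)\,e^{-\nu(F^1_w)}L(d\nu)\Big).$$

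By (3.3) and (3.10), this is a probability measure. Given $(y,\nu)$, the descendants consist of

- one particle at $(y,\sigma_t(w))$, if $y\in E$;
- a Poisson random measure on $E\times(\sigma_t(w),\infty)$ with mean $\nu(dz)R'_v(z)\,dv$.

The Poisson part has generating functional $\exp\{-\nu(F^g_w-F^1_w)\}$. By (3.3), the generating functional $G_tg(x,w)$ of all the descendants therefore satisfies

$$R'_w(x)\,G_tg(x,w)=D_t(F^g_w;\dot F^g_w)(x)\qquad\text{if }R'_w(x)<\infty . \tag{3.11}$$

Formula (3.11) shows that $G_tg$ is jointly measurable. By the monotone class theorem, the law of the descendants is a kernel from $S$ to the space $\mathcal N$ of counting measures that are finite on every $E\times(0,w]$. All descendants have index at least $\sigma_t(w)$, so $G_t$ maps $\mathcal G$ into itself. Let $G_0$ be the identity.

**Lemma 3.3.** *For $g\in\mathcal G$, $s,t>0$ and $w\ge0$,*

$$f^{G_tg}_w=W_tF^{t,g}_w\qquad\text{and}\qquad G_{t+s}g=G_tG_sg. \tag{3.12}$$

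*Proof.* By (3.3), (3.9) and Tonelli's theorem, $w\mapsto W_tF^g_w(x)$ is locally absolutely continuous on $[0,\infty)$ with derivative $D_t(F^g_w;\dot F^g_w)(x)$. By (3.11), this derivative equals $R'_w(x)G_tg(x,w)$ almost everywhere, which is also the derivative of $f^{G_tg}_w(x)$. For large $w$ we have $F^g_w=F^1_w$, so both functions equal $R_w(x)$. This proves the first identity.

For the second, if $R'_w(x)=\infty$ then both sides equal one at $(x,w)$. Suppose $R'_w(x)<\infty$, and put $\bar w=\sigma_t(w)$. By (3.6),

$$\begin{aligned}\Xi_{t+s}(F^{t+s,g}_w)&=\int_0^t\sigma_\tau(w)|Z_\tau|\,d\tau+\Xi_s(F^{s,g}_{\bar w})\circ\theta_t,\\ \Xi_{t+s}(\dot F^{t+s,g}_w)&=\int_0^t\sigma'_\tau(w)|Z_\tau|\,d\tau+\sigma'_t(w)\,\Xi_s(\dot F^{s,g}_{\bar w})\circ\theta_t .\end{aligned}$$

Condition on the past at time $t$ and apply (3.2). In the numerator and denominator defining $D_{t+s}(F^{t+s,g}_w;\dot F^{t+s,g}_w)(x)$, this replaces the two shifted terms by

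$$Z_t\big(W_sF^{s,g}_{\bar w}\big)\qquad\text{and}\qquad\sigma'_t(w)\,Z_t\big(D_s(F^{s,g}_{\bar w};\dot F^{s,g}_{\bar w})\big).$$

The first equals $Z_t(f^{G_sg}_{\bar w})$ by the identity already proved. The second vanishes if $\sigma'_t(w)=0$. If $\sigma'_t(w)>0$, then (3.10) and $R'_w(x)<\infty$ imply $Z_t(R'_{\bar w})<\infty$ almost surely. So (3.11) applies $Z_t$-almost everywhere, and the second term equals $\sigma'_t(w)Z_t\big(R'_{\bar w}\,G_sg(\cdot,\bar w)\big)$. Consequently,

$$D_{t+s}(F^{t+s,g}_w;\dot F^{t+s,g}_w)(x)=D_t(F^{t,G_sg}_w;\dot F^{t,G_sg}_w)(x).$$

Divide by $R'_w(x)$ and use (3.11). ∎

*Proof of Theorem 3.2.* Let the particles of a configuration in $\mathcal N$ produce descendants independently. The result lies in $\mathcal N$, because $\sigma_t(w)\to\infty$ as $w\to\infty$. By Lemma 3.3, the resulting kernels on the standard Borel space $\mathcal N$ satisfy the Chapman–Kolmogorov equations, so they define a Markov process. Since each $R_w$ is bounded, a Poisson random measure with mean $\mu(dx)R'_w(x)\,dw$ lies in $\mathcal N$. The map (3.8) turns this process into a level system.

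At $w=0$, the function $F^g_0$ equals $f^g_0$ on $E$ and vanishes on $[0,t]$. The first identity in (3.12) thus reads $h_{G_tg}=V_th_g$ for $g\in\mathcal G$. Any $g$ with bounded $h_g$ is a decreasing limit of elements of $\mathcal G$, and monotone convergence gives (2.2).

Descendants of a particle of index $w$ have index at least $\sigma_t(w)$ after time $t$. Hence $B^n_t=R_{\sigma_t(n)}$ is a barrier. It is strictly positive for $n>t$ and increases to infinity with $n$. For the flow (3.5) it equals $R_n$ for all $t$. All the assertions now follow from Lemma A.1. ∎

**Remark 3.4** (Infinite mass). If $\mu=\sum_k\mu_k$ with $\mu_k\in M$, superpose independent systems started from $\alpha(\mu_k,\cdot)$. The result is conditionally Poisson with mean $Z_t\times\Lambda$ given the history of $Z=\sum_kZ^k$. The same applies in Section 4.

**Remark 3.5.** Theorem 3.2 makes no assertion about regularity of particle paths. Even for the processes of [16], it produces a different level system from the one given there. We do not know whether death at finite levels can be avoided for every branching process with stochastically continuous total mass. The next section shows that it can be for the standard classes of superprocesses.

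## 4. Examples and extensions

### 4.1. Non-local, catalytic and infinite-mean branching

Write $\nu^x$ for the restriction of $\nu$ to $E\setminus\{x\}$, and consider the mechanism

$$\phi(x,f)=a(x)f(x)^2-b(x)f(x)-\eta(x,f)+\int_M\Big(e^{-\nu(f)}-1+\nu(\{x\})f(x)\mathbf 1_{\{|\nu|\le1\}}\Big)H(x,d\nu).$$

**Condition 4.1.**

(i) $X$ is a conservative Borel right process on a Lusin space $E$, with expectations $\Pi_x$. $K$ is a finite continuous additive functional of $X$, Borel measurable as a function of the path.

(ii) The functions $a\ge0$ and $b$ are measurable, $\eta$ and $H$ are kernels from $E$ to $E$ and to $M\setminus\{0\}$, and

$$\sup_x\Big(a(x)+|b(x)|+\eta(x,E)+\int1\wedge\big(|\nu|^2+|\nu^x|\big)H(x,d\nu)\Big)<\infty .$$

(iii) The function $\Phi(u)=\sup_x\int_{|\nu|>1}(1-e^{-u|\nu|})H(x,d\nu)$ satisfies

$$\int_0^1\frac{du}{u+\Phi(u)}=\infty .$$

The function $\Phi$ is bounded and nondecreasing, and $\Phi(u)/u$ is nonincreasing. So $\Phi$ is locally Lipschitz on $(0,\infty)$, and (iii) forces $\Phi(0+)=0$. Splitting the integral in $\phi$ at $|\nu|=1$ gives constants $C$ and $C_r$ such that, with $\omega(u)=Cu+\Phi(u)$,

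$$\begin{gathered}-\omega(\|f\|)\le\phi(x,f)\le C(\|f\|+\|f\|^2),\\ |\phi(x,f)-\phi(x,\tilde f)|\le C_r\|f-\tilde f\|+\Phi(\|f-\tilde f\|),\qquad0\le f,\tilde f\le r .\end{gathered} \tag{4.1}$$

The cumulant equation of the $(X,K,\phi)$-superprocess is

$$v_t(x)=\Pi_x\Big[f(X_t)-\int_0^t\phi(X_s,v_{t-s})\,dK_s\Big]. \tag{4.2}$$

To treat arbitrary $K$, we also use the version in which mass is discarded once its line of descent has accumulated $c$ units of $K$:

$$v^c_t(x)=\Pi_x\Big[f(X_t)\mathbf 1_{\{K_t<c\}}-\int_0^t\phi(X_s,v^{c-K_s}_{t-s})\,dK_s\Big],\qquad v^c=0\ \text{ for }c\le0. \tag{4.3}$$

Solutions of (4.3) are required to be jointly measurable, nonnegative, and bounded on $\{c\le c_0\}$ for each $c_0$.

### 4.2. The particle system

Let $\psi(x,u)=\phi(x,u\mathbf 1)$. Each particle moves as $X$, and its level satisfies

$$dU_t=\psi(X_t,U_t)\,dK_t . \tag{4.4}$$

A particle at $(x,u)$ undergoes the following events, at rates measured with respect to $dK$.

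- At rate $2a(x)\,dv$, for $v>u$, it produces a child at $(x,v)$.
- At rate $\eta(x,dy)$, it relocates to $(y,u)$.
- At rate $e^{-u|\nu|}\nu(dy)H(x,d\nu)$, it moves to $(y,u)$ and produces children forming a Poisson random measure on $E\times(u,\infty)$ with mean $\nu\times\Lambda$. We count this event as a relocation if $y\ne x$.

Children evolve independently by the same rules.

The *clock* of a particle is the amount of $K$ accumulated along its line of descent. Let $\beta_k(u)$ solve $d\beta/dk=-\omega(\beta)$ with $\beta_0=u$. By (iii), $\beta_k(u)>0$, and clearly $\beta_k(u)\to\infty$ as $u\to\infty$. By (4.1), a descendant of $(x,u)$ with clock $k$ has level at least $\beta_k(u)$.

In particular, the relocation rate is bounded while the clock is bounded. The other events may have infinite rate, but they do not affect the parent and can be added along its trajectory as a Poisson process. The system is therefore defined generation by generation. A particle dies when its level reaches infinity. It is also removed if its relocations accumulate in finite time, which requires its clock to explode.

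**Theorem 4.2.** *Assume Condition 4.1.*

(a) *For each $f\in B^+$, equation (4.3) has a unique solution, and it is nondecreasing in $c$. Put $V_tf=\lim_{c\to\infty}v^c_t$.*

(b) *Suppose that, for each $t$, $V_t$ maps $B^+$ into $B^+$ and $V_t\varepsilon\downarrow0$ pointwise as $\varepsilon\downarrow0$. Then (2.1) defines a branching transition function $Q$, and the particle system is a Poisson representation of $Q$. A constant $r$ with $\psi(\cdot,r)\ge0$ is a barrier. If $K_t=t$, then $B_t=\beta_t(r)$ is a barrier for every $r>0$.*

(c) *Suppose either that $K_t=t$, or that*

$$\lim_{t\downarrow0}\sup_x\Pi_xK_t=0\qquad\text{and}\qquad\sup_x\int_{|\nu|>1}|\nu|\,H(x,d\nu)<\infty . \tag{4.5}$$

*Then the hypothesis of* (b) *holds, $V_tf$ is the unique nonnegative solution of (4.2) that is bounded on bounded time intervals, and a particle dies only when its level reaches infinity.*

The hypothesis in (b) is necessary for (2.1) to define a process of finite measures.

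*Proof. Step 1: uniqueness for (4.3).* For two solutions, let $m(c)$ be the supremum of their absolute difference over all $t$, $x$ and $c'\le c$. By (4.1) and the continuity of $K$, for $c\le c_0$ and a suitable $r$,

$$m(c)\le\int_0^c\big(C_rm(k)+\Phi(m(k))\big)\,dk .$$

Condition (iii) and Osgood's lemma give $m=0$.

*Step 2: the equation for one particle.* Suppose $g=1$ for $u\ge r_0$. Starting from one particle at $(x,u)$, let $g^c_t(x,u)$ be the expected product of $g$ over those particles at time $t$ whose clock is less than $c$. Put $\ell_t(x,u,c)=1-g^c_t(x,u)$. Then

$$\ell_t(x,u,c)=0\qquad\text{if }c\le0\text{ or }\beta_c(u)\ge r_0 . \tag{4.6}$$

Fix $c_0$, choose $r$ with $\beta_{c_0}(r)\ge r_0$, and consider $c\le c_0$. Children born above level $r$ can then be ignored. Call an event *visible* if it is a relocation or produces a child below $r$. The rate of visible events is

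$$q(x,u)=2a(x)(r-u)+\eta(x,E)+\int e^{-u|\nu|}\Big(|\nu^x|+\nu(\{x\})\big(1-e^{-(r-u)|\nu|}\big)\Big)H(x,d\nu),$$

which is bounded on $E\times[\varepsilon,r]$ for each $\varepsilon>0$.

Suppressing $t$ and $c$, write

$$g_u=g^c_t(\cdot,u),\qquad k_u=\int_u^\infty(1-g_v)\,dv,\qquad f_u=u+k_u .$$

The change in the generating functional caused by an event, integrated against the event rates, is

$$\begin{aligned}\Gamma_t(x,u,c)={}&-2a(x)g_u(x)k_u(x)+\int\big(g_u(y)-g_u(x)\big)\eta(x,dy)\\&+\int e^{-u|\nu|}\Big(\nu(g_u)e^{-\nu(k_u)}-|\nu|\,g_u(x)\Big)H(x,d\nu).\end{aligned}$$

Invisible events contribute zero to this expression.

Let $Y_s=(X_s,U_s,c-K_s)$, where $U$ solves (4.4) along a path of $X$ with no relocations. Kill $Y$ when $U$ reaches $r$ or $K$ reaches $c$, and let all functions vanish after killing. Put $J^p_s=\exp\int_0^sp(Y)\,dK$. Conditioning on the first visible event gives

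$$\ell_t(x,u,c)=\Pi_x\Big[J^{-q}_t\ell_0(Y_t)+\int_0^tJ^{-q}_s\,(q\ell_{t-s}-\Gamma_{t-s})(Y_s)\,dK_s\Big]. \tag{4.7}$$

The derivative of $\phi(x,\cdot)$ at $f$ in the direction $e$ is

$$\phi'(x,f;e)=\big(2a(x)f(x)-b(x)\big)e(x)-\eta(x,e)+\int\Big(\nu(\{x\})e(x)\mathbf 1_{\{|\nu|\le1\}}-\nu(e)\exp\{-\nu(f)\}\Big)H(x,d\nu).$$

Let $\psi'(x,u)=\partial_u\psi(x,u)=\phi'(x,u\mathbf 1;\mathbf 1)$. Comparing terms shows that

$$\Gamma_t(x,u,c)=\psi'(x,u)g_u(x)-\phi'(x,f_u;g_u).$$

Hence

$$\Delta_t(x,u,c):=\phi'(x,f_u;g_u)-\psi'(x,u)=-\Gamma_t-\psi'\ell_t .$$

Until $Y$ is killed, its level stays in $[\beta_c(u),r]$, where all these functions are bounded. Apply Lemma A.3 to (4.7), replacing the potential $-q$ by $\psi'$. This gives

$$\ell_t(x,u,c)=\Pi_x\Big[J^{\psi'}_t\ell_0(Y_t)+\int_0^tJ^{\psi'}_s\Delta_{t-s}(Y_s)\,dK_s\Big]. \tag{4.8}$$

We may now let $U$ continue past $r$ until it explodes, and allow any initial $u>0$. Indeed, once $U$ has reached $r$ we have $\beta_{c-K_s}(U_s)\ge\beta_c(r)\ge r_0$. By (4.6), both $\ell$ and $\Delta$ then vanish at $Y_s$.

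*Step 3: integration over levels.* Fix a path of $X$ and a time $s$. On the interval of initial levels for which $U$ has not exploded by time $s$, the map $u\mapsto U_s$ is increasing and continuously differentiable, with derivative $J^{\psi'}_s$. Its range is all of $(0,\infty)$. To see this, run (4.4) backward: by (4.1) the velocity lies between $-C(U+U^2)$ and $\omega(U)$, so the solution reaches neither zero nor infinity.

Put $h^c_t=\int_0^\infty(1-g^c_t(\cdot,u))\,du$, so that $h^c_t\le r$. Since $f_u-f_{u'}=\int_{u'}^ug_v\,dv$ and $f_r=r$, the chain rule and (4.1) give

$$\int_0^\infty\Delta_t(x,u,c)\,du=\lim_{\varepsilon\downarrow0}\big(\psi(x,\varepsilon)-\phi(x,f_\varepsilon)\big)=-\phi(x,h^c_t).$$

The integral converges absolutely, with a bound uniform in $x$, $t$ and $c\le c_0$. The part of $H$ on $\{|\nu|>1\}$ contributes at most $2\Phi(r)$, because $f_u\ge u$. The remaining terms are bounded and vanish for $u\ge r$.

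We can therefore integrate (4.8) in $u$, apply Fubini's theorem, and change variables from $u$ to $U_t$ or $U_s$. The result is

$$h^c_t(x)=\Pi_x\Big[h_g(X_t)\mathbf 1_{\{K_t<c\}}-\int_0^t\phi(X_s,h^{c-K_s}_{t-s})\,dK_s\Big].$$

Thus $h^c_t$ solves (4.3) with $f=h_g$. Every $f\in B^+$ equals $h_g$ for $g=1-(f/r_0)\mathbf 1_{\{u<r_0\}}$ with $r_0>\|f\|$. This proves existence for (4.3), and shows that the solution is nondecreasing in both $c$ and $f$. Part (a) follows.

For a general $g$ with bounded $h_g$, approximate $g$ from above by $1-(1-g)\mathbf 1_{\{u<n\}}$. The corresponding solutions increase, and they are dominated by the solution for the constant $\|h_g\|$. By dominated convergence their limit $h^c_t$ solves (4.3) with $f=h_g$. Every particle alive at time $t$ has a finite clock, so letting $c\uparrow\infty$ gives $h_{G_tg}=V_th_g$.

*Step 4: proof of* (b). Start the system from $\alpha(\mu,\cdot)$, and let $N_k$ record the locations of the particles with level at most $k$ at time $t$. By Step 3,

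$$E\,N_k[1-f]=e^{-\mu(V_t(kf))},\qquad0\le f\le1 .$$

Taking $f=\varepsilon\downarrow0$ shows that $N_k$ is almost surely finite. The same formula shows that, for each $p\in(0,1)$, $N_k$ is distributed as the $p$-thinning of $N_{k/p}$.

Mecke's theorem [18] states that a point process which is a $p$-thinning for every $p\in(0,1)$ is a Cox process. The directing measure of $N_k$, divided by $k$, thus has Laplace functional $e^{-\mu(V_tf)}$ for $0\le f\le k$. Its law does not depend on $k$, and we call it $Q_t(\mu,\cdot)$. The semigroup property of $G_t$ gives that of $V_t$, so $Q$ is a branching transition function. Lemma A.1 now applies. The assertions about barriers follow by comparison in (4.4).

*Step 5: proof of* (c). Suppose $K_t=t$. For $c>t$, the function $s\mapsto v^{c-t+s}_s$ solves (4.2) on $[0,t]$, and the argument of Step 1 gives uniqueness for (4.2). By (4.1), $\|V_tf\|\le y_t$, where $y'=\omega(y)$ and $y_0=\|f\|$. By (iii), $y_t\to0$ as $y_0\to0$. Clocks cannot explode, so relocations do not accumulate.

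Suppose instead that (4.5) holds. Then $\omega(u)\le C'u$ for some $C'$, and $\kappa(t)=\sup_x\Pi_xK_t$ is finite for all $t$ by subadditivity. Let $m(t)$ be the supremum of $\|v^c_s\|$ over $s\le t$ and $c\le c_0$, with $m=0$ on $(-\infty,0)$. Splitting the integral in (4.3) at $s=\delta$ gives

$$m(t)\le\|f\|+C'\kappa(\delta)m(t)+C'\kappa(t)m(t-\delta).$$

Choose $\delta$ with $C'\kappa(\delta)\le\frac12$. Induction over intervals of length $\delta$ gives $m(t)\le C(t)\|f\|$, with $C(t)$ independent of $c_0$. This verifies the hypothesis of (b), and dominated convergence shows that $V_tf$ solves (4.2). Since $\phi$ is now Lipschitz on bounded sets, the same splitting proves uniqueness.

Finally, the relocation rate is bounded by a constant $C''$. After any relocation, the conditional probability of another within time $\delta$ is at most $C''\kappa(\delta)$, which is less than $\frac12$ for small $\delta$. Hence relocations do not accumulate. ∎

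### 4.3. Special cases

**Local branching.** Let $K_t=t$ and $\eta=0$, and let $H(x,\cdot)$ be the image of a measure $z^{-2}n(x,dz)$ under $z\mapsto z\delta_x$. There are no relocations, and bursts of intensity $z$ occur at rate $z^{-1}e^{-uz}n(x,dz)$. In the finite-mean case, after the compensator of the large jumps is absorbed into $b$, these are the dynamics of [16, Sections 3.2 and 4.4]. Unbounded coefficients fit part (b) by dividing $\phi$ by a suitable function $\rho(x)$ and taking $K_t=\int_0^t\rho(X_s)\,ds$, provided this is finite.

**Non-local branching.** The case $K_t=t$ contains the general non-local mechanisms of [17, Chapter 2], with conservative motion. For finite $E$ it gives a Poisson representation of multitype continuous-state branching processes.

**Catalysts.** The first part of (4.5) is Dynkin's admissibility condition [6]. For example, let $X$ be one-dimensional Brownian motion, $K$ its local time at zero, and $\phi(x,f)=f(x)^2$. We obtain a representation of the single point catalytic super-Brownian motion of [1], with levels satisfying $dU=U^2\,dK$.

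**Infinite mean.** For a local mechanism that does not depend on $x$, Condition 4.1(iii) is equivalent to the non-explosion criterion $\int_{0+}du/|\psi(u)|=\infty$ of [12]. So every non-explosive scalar mechanism is covered, including $\psi(u)=u\log u$.

## Appendix

### A.1. Averaging out the levels

The first two parts of the next lemma are instances of the argument of Rogers and Pitman [21].

**Lemma A.1.** *Suppose $Q$ is branching and a level system satisfies (2.2). Start the system from $\alpha(\mu,\cdot)$.*

(a) *The system is a Poisson representation of $Q$.*

(b) *For any barrier $B$, $N^B$ is a finite branching Markov process. Its generating functional from time $s$ to time $t$ is*

$$T_{s,t}z=1-\frac{V_{t-s}\big(B_t(1-z)\big)}{B_s}\qquad\text{on }\{B_s>0\}.$$

*Given the history of $N^B$ up to time $t$, the levels are independent and uniform below $B_t$.*

(c) *If $B^n$ are barriers with $B^n_t$ strictly positive for large $n$ and $B^n_t\uparrow\infty$, then $N^{B^n}_t(f/B^n_t)\to Z_t(f)$ almost surely for each $f\in B^+$.*

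*Proof.* (a) Let $0=t_1<\dots<t_k=s<t$. Suppose that $\xi_s$ has conditional law $\alpha(Z_s,\cdot)$ given $Z_{t_1},\dots,Z_{t_k}$, as it does when $k=1$. For a bounded function $\Psi$ of these variables,

$$E\big[\Psi\,\xi_t[g]\big]=E\big[\Psi\,\xi_s[G_{t-s}g]\big]=E\big[\Psi\,e^{-Z_s(V_{t-s}h_g)}\big].$$

So the conditional law of $\xi_t$ is $\int Q_{t-s}(Z_s,d\nu)\alpha(\nu,\cdot)$. Since $\gamma=\nu$ almost surely under $\alpha(\nu,\cdot)$, the pair $(Z_t,\xi_t)$ has conditional law $Q_{t-s}(Z_s,d\nu)\alpha(\nu,d\xi)$. Induction on $k$ proves (a).

(b) Finiteness follows from (a). Let $g=1$ on $\{u\ge B_t(x)\}$, and let $\bar g=1-h_g/B_t$ be its average below the barrier. Then $G_{t-s}g=1$ on $\{u\ge B_s(x)\}$, and by (2.2) its average below $B_s$ is $T_{s,t}\bar g$.

Suppose the levels at time $s$ are independent and uniform given $N^B_{t_1},\dots,N^B_{t_k}$, as they are at time zero. For a bounded function $\Psi$ of these variables,

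$$E\big[\Psi\,\xi_t[g]\big]=E\big[\Psi\,N^B_s[T_{s,t}\bar g]\big].$$

Applying this identity with $g$ replaced by $\bar g$ below the barrier shows that both sides equal $E\big[\Psi\,N^B_t[\bar g]\big]$. This gives the transition law of $N^B$ and the uniformity of the levels at time $t$, and induction completes the proof.

(c) Condition on $Z_t$. Then $N^{B^n}_t$ is obtained from $N^{B^{n+1}}_t$ by independent thinning with retention probability $B^n_t/B^{n+1}_t$. Hence $N^{B^n}_t(f/B^n_t)$ is a reversed martingale and converges almost surely. Its conditional Laplace transform at $\lambda>0$ is

$$\exp\big\{-Z_t\big(B^n_t(1-e^{-\lambda f/B^n_t})\big)\big\},$$

which tends to $e^{-\lambda Z_t(f)}$ by monotone convergence. ∎

### A.2. Functionals of a branching process

Assume that $Q$ is branching and satisfies Condition 3.1. Call a $[0,\infty]$-valued functional $A$ of $Z$ *linear* if there is a $v\in B^+$ with $E_\mu e^{-A}=e^{-\mu(v)}$ for all $\mu\in M$.

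**Lemma A.2.**

(a) *$\Xi_t(F)$ is linear for every bounded measurable $F\ge0$.*

(b) *Suppose $A'\ge0$ is finite on $\{A<\infty\}$ and $A+\varepsilon A'$ is linear for every $\varepsilon\ge0$. Then*

$$E_\mu[A'e^{-A}]=\mu(d)\,E_\mu e^{-A},\qquad d(x)=\frac{E_x[A'e^{-A}]}{E_xe^{-A}} .$$

*Consequently, (3.2) holds.*

*Proof.* (a) Let

$$A_n=Z_t(F|_E)+\sum_{k=1}^n|Z_{kt/n}|\int_{(k-1)t/n}^{kt/n}F(s)\,ds .$$

By the Markov property and (2.1), $A_n$ is linear, with exponent $v_n$ say. By Condition 3.1, $A_n\to\Xi_t(F)<\infty$. Hence $v_n\to W_tF$ pointwise, and $\mu(v_n)$ has a finite limit for every $\mu\in M$. The uniform boundedness principle gives $\sup_n\|v_n\|<\infty$, and dominated convergence proves (a).

(b) Let $v_\varepsilon$ be the exponent of $A+\varepsilon A'$. It is concave in $\varepsilon$ by Hölder's inequality, so $(v_\varepsilon-v_0)/\varepsilon\uparrow d$ as $\varepsilon\downarrow0$. Take right derivatives at zero in $-\log E_\mu e^{-A-\varepsilon A'}=\mu(v_\varepsilon)$, using monotone convergence on both sides.

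This yields (3.2) for bounded $F'$, and monotone convergence extends it to all $F'\ge0$. ∎

### A.3. Changing a potential

The following Feynman–Kac identity is standard; compare [6, 17].

**Lemma A.3.** *Let $Y$ be a strong Markov process, and $K$ a continuous additive functional of $Y$ that is bounded for each starting point. Let $p$, $\tilde p$, $\ell$ and $\rho$ be measurable and bounded on the states reachable from each starting point. If*

$$\ell_t(y)=E_y\Big[J^p_t\ell_0(Y_t)+\int_0^tJ^p_s\,\rho_{t-s}(Y_s)\,dK_s\Big]\qquad\text{for all }t,y,$$

*then the same equation holds with $p$ replaced by $\tilde p$ and $\rho$ replaced by $\rho+(p-\tilde p)\ell$.*

*Proof.* Fix $t$, and put

$$I_s=\frac1{J^p_s}\Big(J^p_t\ell_0(Y_t)+\int_s^tJ^p_\tau\,\rho_{t-\tau}(Y_\tau)\,dK_\tau\Big).$$

Integration by parts gives

$$J^{\tilde p}_t\ell_0(Y_t)-I_0=\int_0^tJ^{\tilde p}_s\Big((\tilde p-p)(Y_s)I_s-\rho_{t-s}(Y_s)\Big)dK_s .$$

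At any stopping time $\tau\le t$, the conditional expectation of $I_\tau$ is $\ell_{t-\tau}(Y_\tau)$. Changing time by the inverse of $K$, we may therefore replace $I_s$ by $\ell_{t-s}(Y_s)$ when taking expectations. Since $E_yI_0=\ell_t(y)$, the lemma follows. ∎
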